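\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\title{F-signature vs.\ log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

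\section*{Introduction}

Let $A$ be an F-finite normal local ring of characteristic $p>0$, and let $\Delta$ be an effective $\Q$-divisor on $Y=\Spec A$ such that $K_Y+\Delta$ is $\Q$-Cartier. Hara and Watanabe \cite[Theorem 3.3]{HW} proved that the discrepancy $a_E$ of an exceptional divisor $E$ satisfies $a_E\ge -1$ if $(A,\Delta)$ is F-pure, and $a_E>-1$ if $(A,\Delta)$ is divisorially F-regular. Their theorem has since been extended to pairs with ideals \cite{Ta}, to rings which are not $\Q$-Gorenstein \cite{SS}, to quasi-F-split rings \cite{STY}, \cite{Ba}, and to mixed characteristic \cite{BMP}.

This paper concerns the size of $a_E+1$. The natural measure of F-regularity is the F-signature $s(A,\Delta)\in[0,1]$ of \cite{HL}, \cite{Tu}, \cite{BST}, which is positive exactly for strongly F-regular pairs. So one looks for inequalities $a_E+1\ge \kappa\, s(A,\Delta)$ with $\kappa$ as large as possible.

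For $\Delta=0$, the index of $K_Y$ is at most $1/s(A)$ by Carvajal-Rojas \cite{CR}, and this gives $\kappa=1$. In characteristic zero and dimension $d$, the comparisons of the normalized volume with the F-signature and with the minimal log discrepancy in \cite{LLX} give $\kappa=d!/d^d$. We show that the best constant for exceptional divisors is $2$, and that for divisors over a point of a $d$-dimensional variety the best constant tends to infinity with $d$. The following is the strongly F-regular case of Theorem 3.1.

\begin{thmintro}
Let $(A,\Delta)$ be as above and strongly F-regular, with $\dim A=d\ge 1$. Let $E$ be a divisor over $Y$ whose center is the closed point. Then
\[
a_E+1\ \ge\ \Bigl(3-\frac2d\Bigr)\,s(A,\Delta).
\]
If the residue field of $A$ is algebraically closed, then also
\[
a_E+1\ \ge\ \frac{\sqrt d}{3}\; s(A,\Delta).
\]
\end{thmintro}

The first inequality is sharp for $d\le 2$. It has a version for F-pure pairs, with the splitting dimension and the splitting ratio in place of $d$ and $s$, and this version contains the strict inequality of Hara and Watanabe. As consequences, a pair with $s(A,\Delta)>1/2$ is terminal, and the F-signature of an $n$-dimensional Fano variety is at most $3/\sqrt{n+1}$.

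Regular rings suggest the inequality $a_E+1\ge d\,s(A,\Delta)$. We prove it for toric pairs, and we show that it fails for a four-dimensional quadric. We have not determined the true order of growth of the best constant, which lies between $\sqrt d$ and $d$.

The method is to pull $A^{1/q}$ back to a discrete valuation ring and compute a determinant. This shows that multiplication by an element of small order at the closed point destroys few free summands of $A^{1/q}$. On the other hand, an element with multiplicity much larger than $q\sqrt d$ along a curve destroys almost all of them. If $a_E+1$ is too small, a dimension count produces elements with both properties.

Some of the ingredients are familiar. Producing very singular divisors by counting dimensions is the classical way to bound the degree of a Fano variety. Counting monomials in a cube by degree is standard in Hilbert--Kunz theory \cite{WY2}. Duality at half the top degree is used for Fano varieties by Pande \cite{Pa}. Corollary 2.2 is an Izumi-type estimate, close in spirit to the work of Liu and Pande on uniform symbolic topologies (see the introduction of \cite{AA}) and to \cite{EB}, and we claim no priority for it.

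All rings are Noetherian, and rings of characteristic $p$ are F-finite. We write $q=p^e$, and $\ell$ denotes length.

\section{Preliminaries}

Let $(A,\m)$ be a normal local ring of characteristic $p>0$ and let $\Delta$ be an effective $\Q$-Weil divisor on $Y=\Spec A$. A nonzero $\phi\in\Hom_A(A^{1/q},A)$ defines an effective divisor $D_\phi\sim(1-q)K_Y$.

\begin{defn}[\cite{AE}, \cite{BST}]
Let $\CC_e=\Hom_A(A(\lceil (q-1)\Delta\rceil)^{1/q},A)$. It consists of $0$ and the maps $\phi\colon A^{1/q}\to A$ with $D_\phi\ge(q-1)\Delta$. Put
\[
I_e=\{x\in A\mid \phi(x^{1/q})\in\m\text{ for all }\phi\in\CC_e\},\qquad W_e=A/I_e .
\]
The pair $(A,\Delta)$ is \emph{sharply F-pure} if $I_e\neq A$ for some $e\ge1$. In this case $P=\bigcap_{e\ge1} I_e$ is its \emph{splitting prime}, $k=\dim A/P$ is its \emph{splitting dimension}, and
\[
r(A,\Delta)=\lim_{e\to\infty}\ \ell(W_e)/q^{k}
\]
is its \emph{splitting ratio}. Here and below, $e$ runs through the semigroup $\{e\ge 1\mid I_e\ne A\}$.
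\end{defn}

\begin{rem}
We use the following known facts.

(1) (\cite[\S\S2--4]{BST}) The ideal $P$ is prime, and $\phi(P^{1/q})\subseteq P$ for all $\phi\in\CC_e$. The limit $r(A,\Delta)$ exists and is positive. The pair is strongly F-regular if and only if $P=0$, and then $r(A,\Delta)$ is the F-signature $s(A,\Delta)$. The F-signature does not decrease under localization, since free summands localize.

(2) (\cite{Ku}) An F-finite local ring $(R,\m)$ is excellent, and for every prime $\p$
\[
[\kappa(\p)^{1/q}:\kappa(\p)]=[\kappa(\m)^{1/q}:\kappa(\m)]\;q^{\dim R/\p}.
\]

(3) (Rees; see \cite[Chapters 9 and 10]{SH}) Let $(R,\m)$ be an excellent local domain of positive dimension. There is a constant $c_0$ with the following property: if $n\ge c_0$ and $x\in R$ satisfies $w(x)\ge n\,w(\m)$ for all Rees valuations $w$ of $\m$, then $x\in\m^{n-c_0}$.
\end{rem}

\begin{notn}
Let $f\colon X\to Y$ be proper and birational with $X$ normal, and let $E\subset X$ be a prime divisor with $f(E)=\{\m\}$. Let $v=v_E$ be its valuation and put $\fa_N=\{x\in A\mid v(x)\ge N\}$. With $d=\dim A$, the limit
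\[
\vol(v)=\lim_{N\to\infty} d!\,\ell(A/\fa_N)/N^d
\]
exists by \cite{Cu}. When $K_Y+\Delta$ is $\Q$-Cartier, $a_E=a_E(\Delta)$ is the coefficient of $E$ in $K_X-f^*(K_Y+\Delta)$.
\end{notn}

The next lemma is the argument of Hara and Watanabe, in the form used in \cite{Ta} and \cite{TW}.

\begin{lem}
Assume that $K_Y+\Delta$ is $\Q$-Cartier. If $x\in A\setminus I_e$, then $v(x)\le (q-1)(a_E+1)$.
\end{lem}

\begin{proof}
Choose $\phi\in\CC_e$ with $\phi(x^{1/q})=1$. Put $\psi=\phi(x^{1/q}\,\cdot\,)$ and $\Delta'=(D_\phi+\Div x)/(q-1)$. As a rational section of $\OO_X((1-q)K_X)$, the map $\psi$ has order $-(q-1)a_E(\Delta')$ along $E$. If this order were at least $q$, then $\psi$ would send $\OO_{X,E}^{1/q}$ into the maximal ideal of $\OO_{X,E}$, whereas $\psi(1)=1$. So $a_E(\Delta')\ge-1$. Since $D_\phi/(q-1)-\Delta$ is effective and $\Q$-Cartier, we also have $a_E(\Delta')\le a_E(\Delta)-v(x)/(q-1)$.
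\end{proof}

\section{Length Estimates for F-pure Pairs}

In this section $(A,\Delta)$ is sharply F-pure of splitting dimension $k\ge1$, and $R=A/P$. Every $\phi\in\CC_e$ induces a map $R^{1/q}\to R$, and $W_e$ is a quotient of $R$. We also write $\m$ for the maximal ideal of $R$.

\begin{prop}
Let $\p\ne\m$ be a prime of $R$ and put $B=R_\p/\p^{[q]}R_\p$. Let $V$ be a discrete valuation ring of $\kappa(\p)$ dominating $R/\p$, with normalized valuation $w$. Then for $g\in R$ and $x\in R\setminus\p$,
\[
\ell(gW_e/xgW_e)\ \le\ \frac{w(x)}{w(\m)}\; q^{\dim R/\p-1}\;\ell_{R_\p}(gB).
\]
\end{prop}

\begin{proof}
Put $\gamma=[\kappa(\m)^{1/q}:\kappa(\m)]$ and $b=\gamma\,\ell(gW_e/xgW_e)$. Since $\m^{[q]}\subseteq I_e$, the module $W_e^{1/q}=A^{1/q}/I_e^{1/q}$ is a vector space over $\kappa(\m)$. The reductions modulo $\m$ of the maps in $\CC_e$ form a space of linear forms on it with no common kernel. So they give all linear forms.

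The subquotient $(gW_e/xgW_e)^{1/q}$ has dimension $b$. Hence we can choose $\phi_1,\dots,\phi_b\in\CC_e$ whose reductions vanish on $(xgW_e)^{1/q}$ and induce a basis of the dual of this subquotient. Let $\Phi=(\phi_1,\dots,\phi_b)\colon R^{1/q}\to R^b$. By Nakayama's lemma,
\[
\Phi((gR)^{1/q})=R^b,\qquad \Phi((xgR)^{1/q})\subseteq \m R^b .
\]

Now tensor with $\kappa(\p)$, noting that $R^{1/q}\otimes_R\kappa(\p)=B^{1/q}$. Let $\Lambda\subset B^{1/q}$ be the $V$-module spanned by the image of $(gR)^{1/q}$. It is a lattice in $(gB)^{1/q}$, so by Remark 1.2 (2) it is free of rank
\[
\rho=\gamma\,q^{\dim R/\p}\,\ell_{R_\p}(gB).
\]
Multiplication by $x^{1/q}$ is a $V$-linear endomorphism $T$ of $\Lambda$, and $T^q$ is the scalar $x$. Therefore $\ell_V(\Lambda/T\Lambda)=w(\det T)=\rho\,w(x)/q$. Finally, $\Phi$ induces a surjection $\Lambda/T\Lambda\to (V/\m V)^b$. Thus $b\,w(\m)\le \rho\,w(x)/q$, which is the assertion.
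\end{proof}

\begin{cor}
\textup{(1)} Let $w$ be a discrete valuation of the quotient field of $R$ centered at $\m$, and let $0\ne x\in R$. Then $\ell(W_e/xW_e)\le q^{k-1}w(x)/w(\m)$.

\textup{(2)} There are integers $n_e\ge 0$ with $I_eR\subseteq\m^{n_e}$ and $n_e/q\to r(A,\Delta)$.
\end{cor}

\begin{proof}
For (1), take $\p=0$ and $g=1$. If $0\ne x\in I_eR$, then (1) says that $w(x)\ge w(\m)\,\ell(W_e)/q^{k-1}$ for every such $w$. So (2) follows from Remark 1.2 (3).
\end{proof}

When $K_Y+\Delta$ is $\Q$-Cartier, $W_e$ is self-dual up to a small error. We use this in the following form.

\begin{prop}
Assume that $K_Y+\Delta$ is $\Q$-Cartier. If $J_e\subseteq A$ are ideals with $J_e^2\subseteq I_e$, then
\[
\ell(W_e)\le 2\,\ell(W_e/J_eW_e)+O(q^{k-1}).
\]
\end{prop}

\begin{proof}
We first show that the $A^{1/q}$-module $\CC_e$ is cyclic after localizing at $P$. Choose $\phi\in\CC_e$ with $\phi(1)=1$. The divisor $D_\phi-(q-1)\Delta$ is effective and $\Q$-Cartier, so a positive multiple of it equals $\Div y$ for some $y\in A$. The $n$th iterate $\phi^n$ has divisor $(1+q+\dots+q^{n-1})D_\phi$, and this is at least $(q^n-1)\Delta+\Div y$ for $n\gg0$. Hence $\phi^n(y^{-1/q^n}\,\cdot\,)$ lies in $\CC_{ne}$ and sends $y^{1/q^n}$ to $1$. So $y\notin P$. It follows that $D_\phi=(q-1)\Delta$ on $\Spec A_P$, so that $\phi$ generates $\CC_e$ there.

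We have $\CC_e\cong A((1-q)K_Y-\lceil(q-1)\Delta\rceil)^{1/q}$. As $K_Y+\Delta$ is $\Q$-Cartier, these divisors lie in finitely many linear equivalence classes. Hence there are $\phi_e\in\CC_e$ and an element $c\in A\setminus P$, independent of $e$, with $c^{1/q}\CC_e\subseteq A^{1/q}\phi_e$.

Consider the symmetric bilinear form $(u,u')\mapsto\phi_e(uu')\bmod\m$ on $W_e^{1/q}$. If $u$ is in its radical, then every map in $\CC_e$ sends $c^{1/q}u$ into $\m$, so $c^{1/q}u=0$. Thus the radical lies in $(0:_{W_e}c)^{1/q}$. By Corollary 2.2 (1),
\[
\ell(0:_{W_e}c)=\ell(W_e/cW_e)=O(q^{k-1}).
\]
The subspace $(J_eW_e)^{1/q}$ is totally isotropic. Therefore $2\,\ell(J_eW_e)\le\ell(W_e)+O(q^{k-1})$.
\end{proof}

The square root in the main theorem comes from the next lemma.

\begin{lem}
Let $K$ be a field, $B=K[z_1,\dots,z_n]/(z_1^q,\dots,z_n^q)$, $\n=(z_1,\dots,z_n)$ and $g\in\n^m$. Then
\[
\ell(gB)\le 2q^n\exp\Bigl(-\frac{3m^2}{2nq^2}\Bigr),
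\]
and $g=0$ if $m>n(q-1)$.
\end{lem}

\begin{proof}
The last assertion is clear, so let $m\le n(q-1)$. Put $\sigma=n(q-1)/2$ and $j=\lfloor\sigma-m/2\rfloor+1$. Then $\ell(gB)\le\ell(B/\n^j)+\ell(\n^{j+m})$. This is at most the number of monomials in $B$ whose degree differs from $\sigma$ by at least $m/2$.

If $U$ is uniformly distributed on $\{0,\dots,q-1\}$ and $\lambda>0$, the mean of $\exp(\lambda(U-\frac{q-1}2))$ is
\[
\frac{\sinh(q\lambda/2)}{q\sinh(\lambda/2)}\le\frac{\sinh(q\lambda/2)}{q\lambda/2}\le\exp(q^2\lambda^2/24).
\]
By Markov's inequality, the proportion of monomials of degree at least $\sigma+m/2$ is at most $\exp(nq^2\lambda^2/24-\lambda m/2)$. Take $\lambda=6m/(nq^2)$, and use the symmetry about $\sigma$.
\end{proof}

\begin{prop}
Assume that $(A,\Delta)$ is strongly F-regular, that $d=\dim A=n+1\ge2$, and that $A/\m$ is algebraically closed. Let $v=v_E$ be as in Notation \textup{1.3}. Then
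\[
\vol(v)\ \le\ d\,\Bigl(\frac{2\sqrt n}{v(\m)\,s(A,\Delta)}\Bigr)^{n}.
\]
\end{prop}

\begin{proof}
Since $A$ is excellent, base change to its completion preserves the normality of $A$ and $X$. It does not change $E$, $W_e$ or $A/\fa_N$. So we may assume that $A$ is complete. We may also assume $\vol(v)>0$. Put $\nu=v(\m)$ and fix $x\in\m$ with $v(x)=\nu$. The proof has three steps.

(1) \emph{Curves through $E$.} Let $z$ be a closed point of $E$ with the following properties: $X$ and $E$ are regular at $z$, no other component of the exceptional locus of $f$ contains $z$, and $\Div_X(x)=\nu E$ near $z$. These conditions hold on a dense open subset of $E$. Choose regular parameters $t,z_1,\dots,z_n$ of $\OO_{X,z}$ such that $t$ defines $E$, and put $\p=(z_1,\dots,z_n)\cap A$. We call such a prime a \emph{test curve}.

Since $f$ is a local isomorphism at the point $(z_1,\dots,z_n)$ of $X$, the ring $A_\p$ is regular of dimension $n$, and $V=\OO_{X,z}/(z_1,\dots,z_n)$ is a discrete valuation ring of $\kappa(\p)$ dominating $A/\p$. As $A/\p$ is a complete one-dimensional domain, $V$ is its normalization. Its residue field is $A/\m$.

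The valuation $w$ of $V$ satisfies $w\ge v$ on $A$, and $w(x)=\nu$. Hence
\[
w(\m)=\nu,\qquad \ell(A/(\p+xA))=\nu .
\]
Moreover, given $0\ne g\in A$, there is a test curve with $g\notin\p$ and $w(g)=v(g)$. Indeed, it is enough to choose $z$ such that $\Div_X(g)=v(g)E$ near $z$.

(2) \emph{Elements which are very singular along a test curve.} Fix $\mu>0$ with $\mu^n<\vol(v)/d$. Let $M$ be a positive multiple of $\nu$, and put $m=\lceil\mu M\rceil$. For a test curve $\p$, the ring $A/\p^{(m)}$ is Cohen--Macaulay of dimension one. So
\[
\ell\bigl(A/(\p^{(m)}+x^{M/\nu}A)\bigr)=M\binom{m+n-1}{n}\sim\frac{\mu^nM^d}{n!}.
\]
This is less than $\ell(A/\fa_M)$ for all $M\ge M_0$, where $M_0$ does not depend on $\p$. Since $x^{M/\nu}\in\fa_M$, we get $\p^{(m)}\not\subseteq\fa_M$ for such $M$. In other words, there is $g\in\p^{(m)}$ with $v(g)<M$.

(3) \emph{A filtration of $W_e$.} Let $J=\lceil\sqrt n\,\rceil$. For $1\le j\le J$, let $M_j$ be the least multiple of $\nu$ with $\mu M_j\ge jq\sqrt n$. We take $q$ so large that $M_1\ge M_0$.

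We choose test curves $\p_j$, with valuations $w_j$, and elements $g_j$ in the order $\p_J,g_J,\p_{J-1},g_{J-1},\dots,\p_1,g_1$. By (1) and (2), this can be done so that
\[
g_j\in\p_j^{(\lceil\mu M_j\rceil)},\qquad v(g_j)<M_j,\qquad w_j(g_{j+1})=v(g_{j+1})\ \text{ for }j<J.
\]
Put $h_j=g_1\cdots g_j$ and $B_j=A_{\p_j}/\p_j^{[q]}A_{\p_j}$. By Cohen's structure theorem, Lemma 2.4 applies to $B_j$. It gives
\[
\ell(h_jB_j)\le 2q^n\exp(-3j^2/2),\qquad h_JB_J=0 .
\]

Corollary 2.2 (1), applied to $v$ and $g_1$, gives $\ell(W_e/h_1W_e)\le q^nM_1/\nu$. For $j<J$, Proposition 2.1, applied to $\p_j$, $h_j$ and $g_{j+1}$, gives
\[
\ell(h_jW_e/h_{j+1}W_e)\le \frac{M_{j+1}}{\nu}\cdot 2q^n\exp(-3j^2/2).
\]
Applied to $\p_J$, $h_J$ and $x$, it gives $h_JW_e=xh_JW_e$, so $h_JW_e=0$. We add these lengths, divide by $q^d$ and let $e\to\infty$. The result is
\[
s(A,\Delta)\le\frac{\sqrt n}{\mu\nu}\Bigl(1+2\sum_{j\ge1}(j+1)\exp(-3j^2/2)\Bigr)\le\frac{2\sqrt n}{\mu\nu},
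\]
since the bracket equals $1.907\ldots$. Finally, let $\mu^n$ tend to $\vol(v)/d$.
\end{proof}

\section{Main Theorem}

\begin{thm}
Let $(A,\m)$ be an F-finite normal local ring of characteristic $p>0$ and dimension $d\ge1$. Let $\Delta$ be an effective $\Q$-Weil divisor on $Y=\Spec A$ such that $K_Y+\Delta$ is $\Q$-Cartier. Let $f\colon X\to Y$ be a proper birational morphism with $X$ normal, and let $E\subset X$ be a prime divisor with $f(E)=\{\m\}$.

\textup{(1)} If $(A,\Delta)$ is sharply F-pure of splitting dimension $k\ge1$, then
\[
a_E+1\ \ge\ \Bigl(3-\frac2k\Bigr)\,v_E(\m)\;r(A,\Delta).
\]

\textup{(2)} If $(A,\Delta)$ is strongly F-regular and $A/\m$ is algebraically closed, then
\[
a_E+1\ \ge\ \frac{\sqrt d}{3}\;s(A,\Delta).
\]
\end{thm}

\begin{proof}
Put $v=v_E$ and $\alpha=a_E+1$. By Lemma 1.4 we have $\alpha\ge0$, and every $y\in A$ with $v(y)>q\alpha$ lies in $I_e$.

(1) Put $r=r(A,\Delta)$, $\tau=\alpha/v(\m)$ and $N=\lfloor \tau q/2\rfloor+1$. Then $\m^{2N}\subseteq I_e$. So Proposition 2.3 gives
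\[
\ell(W_e)\le2\,\ell(W_e/\m^NW_e)+O(q^{k-1}). \tag{3.1.1}
\]

Let $w$ be a Rees valuation of the maximal ideal of $R=A/P$, and choose $x\in\m R$ with $w(x)=w(\m)$. Put $H_e(i)=\ell(W_e/(x,\m^i)W_e)$. Filter $W_e/\m^NW_e$ by the powers of $x$. The $j$th quotient is cyclic and is killed by $x$ and by $\m^{N-j}$. Hence
\[
\ell(W_e/\m^NW_e)\le\sum_{i=1}^NH_e(i). \tag{3.1.2}
\]
By Corollary 2.2 (1), we have $H_e(i)\le q^{k-1}$ for all $i$. If $k=1$, then (3.1.1) and (3.1.2) give $r\le\tau$, as required.

Let $k\ge2$, and write $\ell(R/(x,\m^i))=\beta\, i^{k-1}+O(i^{k-2})$. With $n_e$ as in Corollary 2.2 (2),
\[
\ell(R/(x,\m^{n_e}))=H_e(n_e)\le q^{k-1}.
\]
Letting $e\to\infty$, we obtain $\beta r^{k-1}\le1$. Therefore, for $1\le i\le N$,
\[
H_e(i)\le\min\{q^{k-1},(i/r)^{k-1}\}+O(q^{k-2}).
\]
We insert this into (3.1.1) and (3.1.2), divide by $q^k$ and pass to the limit:
\[
r\le2\int_0^{\tau/2}\min\{1,(u/r)^{k-1}\}\,du .
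\]
If $\tau/2<r$, the right side is less than $2r/k\le r$, which is impossible. So $\tau/2\ge r$, and the inequality reads $r\le 2r/k+\tau-2r$. This proves (1).

(2) The case $d=1$ follows from (1), so let $d=n+1\ge2$, and put $s=s(A,\Delta)$. The ideals $J_e=\fa_{\lfloor\alpha q/2\rfloor+1}$ satisfy $J_e^2\subseteq I_e$. By Propositions 2.3 and 2.5,
\[
s\le\frac{2\vol(v)}{d!}\Bigl(\frac\alpha2\Bigr)^d\le\frac{\alpha^d\,n^{n/2}}{n!\,s^n}.
\]
Stirling's bound $n!\ge n^{n+1/2}\exp(-n)$ now gives $(\alpha/s)^d\ge n^{d/2}\exp(-n)$, that is,
\[
\alpha/s\ge\sqrt n\,\exp(1/d)\exp(-1).
\]
Since $\exp(2/d)\ge1+2/d\ge d/n$ and $\exp(1)<3$, the right side exceeds $\sqrt d/3$.
\end{proof}

\begin{rem}
A divisor with an arbitrary center is treated by localizing at that center. In particular, Theorem 3.1 (1) contains the inequality $a_E>-1$ of \cite{HW} for a divisorially F-regular pair and an exceptional divisor $E$.

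Indeed, $\lceil\Delta\rceil$ is then reduced, and the center $\q$ of $E$ has height at least two. By prime avoidance there is a nonzero $c\in\q$ which vanishes on the support of $\Delta-\lfloor\Delta\rfloor$ and on no component of $\lfloor\Delta\rfloor$. Divisorial F-regularity gives a map $\phi$ with $D_\phi\ge\lfloor(q-1)\Delta\rfloor$ and $\phi(c^{2/q})=1$. The map $\phi(c^{1/q}\,\cdot\,)$ lies in $\CC_e$ and sends $c^{1/q}$ to $1$. So $(A_\q,\Delta)$ is sharply F-pure with $k\ge1$.
\end{rem}

\begin{exa}
(1) Let $A$ be regular with regular parameters $x_1,\dots,x_d$, and let $\Delta=\Div(x_1\cdots x_{d-k})$. The splitting dimension is $k$ and the splitting ratio is $1$. The blow-up of $\m$ gives $a_E+1=k$. So Theorem 3.1 (1) is an equality for $k=1,2$, in every dimension.

(2) Let $A$ be the local ring at the vertex of the $m$th Veronese subring of a polynomial ring in $d\ge 2$ variables. Then $s(A)=1/m$, and the blow-up of $\m$ gives $a_E+1=d/m$. For $d=2$, equality therefore occurs with arbitrarily small F-signature.

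(3) Let $p>2$ and $A=\overline{\mathbb F}_p[[x_0,\dots,x_4]]/(x_0^2+\dots+x_4^2)$. Its Hilbert--Kunz multiplicity is $e_{HK}(A)=(29p^2+15)/(24p^2+12)$ by \cite{WY2}. Since $A$ is a hypersurface of multiplicity two, $s(A)=2-e_{HK}(A)$ by \cite{WY1}. Hence
\[
s(A)=\frac{19p^2+9}{24p^2+12}>\frac34 .
\]
The blow-up of $\m$ gives $a_E+1=3<4\,s(A)$. So the inequality $a_E+1\ge d\,s(A)$ is false in general.
\end{exa}

The theorem also gives a quantitative form of \cite[Theorem 3.7]{HW} in characteristic zero.

\begin{thm}
Let $Y$ be a normal variety of dimension $d\ge1$ over an algebraically closed field of characteristic zero. Let $\Delta\ge0$ be a $\Q$-divisor with $K_Y+\Delta$ $\Q$-Cartier, and let $y\in Y$ be a closed point. Choose a model of these data over a finitely generated $\mathbb Z$-algebra $S$. Suppose that, over a dense set of closed points of $\Spec S$, the geometric fibers of $(Y,\Delta)$ have F-signature at least $s_0>0$ at $y$. Then every divisor $E$ with center $y$ satisfies
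\[
a_E+1\ \ge\ \max\Bigl\{3-\frac2d,\ \frac{\sqrt d}3\Bigr\}\,s_0 .
\]
\end{thm}

\begin{proof}
Take a log resolution on which $E$ appears. After enlarging $S$, it spreads out over $S$, and on every geometric fiber $E$ is a prime divisor with center $y$ and with the same discrepancy. The hypothesis persists under this enlargement. Apply Theorem 3.1 to one fiber with F-signature at least $s_0$.
\end{proof}

\section{Applications}

\begin{cor}
Let $(A,\Delta)$ be strongly F-regular, with $K_Y+\Delta$ $\Q$-Cartier.

\textup{(1)} Every exceptional divisor satisfies $a_E\ge 2\,s(A,\Delta)-1$. In particular, $(Y,\Delta)$ is canonical if $s(A,\Delta)\ge1/2$, and terminal if $s(A,\Delta)>1/2$.

\textup{(2)} Suppose that $\Delta=0$ and that $A$ is an isolated singularity of dimension $d$ with algebraically closed residue field. If $s(A)>3/\sqrt d$, then $Y$ is terminal.
\end{cor}

\begin{proof}
For (1), localize at the center of $E$, which has height at least two. Then apply Theorem 3.1 (1) and Remark 1.2 (1). In (2), only divisors with center $\m$ need to be checked, and Theorem 3.1 (2) applies to them.
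\end{proof}

By Example 3.3 (2), the inequality in (1) is optimal, and so is the threshold $1/2$ for being terminal.

Next we turn to the graded case. Let $Z$ be a globally F-regular projective variety of dimension $n\ge1$ over an algebraically closed field. Assume that $-mK_Z$ is an ample Cartier divisor for some $m\ge 1$, and let $A$ be the local ring at the vertex of its section ring. Then $A$ is strongly F-regular \cite{SS}. Following \cite{Pa}, the F-signature of $Z$ is $s(Z)=m\,s(A)$. For example, $s(\mathbb P^n)=1/(n+1)$.

\begin{cor}
In this situation,
\[
s(Z)\le\min\Bigl\{\frac{n+1}{3n+1},\ \frac3{\sqrt{n+1}}\Bigr\}
\qquad\text{and}\qquad
(-K_Z)^n\le(n+1)\Bigl(\frac{2\sqrt n}{s(Z)}\Bigr)^n .
\]
\end{cor}

\begin{proof}
The ring $A$ is $\Q$-Gorenstein of dimension $n+1$. The exceptional divisor of the graded blow-up has $a_E+1=1/m$ (see \cite[4.1]{HW}) and $\vol(v_E)=m^n(-K_Z)^n$. Apply Theorem 3.1 and Proposition 2.5.
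\end{proof}

For toric pairs, Corollary 2.2 gives the optimal constant in every dimension. The divisor $E$ need not be toric.

\begin{thm}
Let $A$ be the local ring at the torus-fixed point of a $d$-dimensional normal affine toric variety over a perfect field of characteristic $p$. Let $\Delta=\sum t_iD_i$ be a toric $\Q$-divisor with $0\le t_i<1$ and $K_Y+\Delta$ $\Q$-Cartier. Then every divisor $E$ with center $\m$ satisfies
\[
a_E+1\ \ge\ d\;v_E(\m)\;s(A,\Delta).
\]
Equality holds in Example \textup{3.3 (2)}.
\end{thm}

\begin{proof}
Let $D=\sum D_i$ be the full toric boundary and $v=v_E$. Since $K_Y+D\sim0$, we have $N(D-\Delta)=\Div g$ for some $N\ge1$ and $g\in A$. The pair $(Y,D)$ is log canonical, so $a_E(\Delta)+1\ge v(g)/N$.

Let $n_i$ be the primitive lattice vector corresponding to $D_i$. By \cite[\S4]{BST}, $s(A,\Delta)$ is the lattice volume of the polytope $\{u\mid 0\le\langle u,n_i\rangle\le1-t_i\text{ for all }i\}$. So for rational $0<\varepsilon<1$, the divisor $\Delta_\varepsilon=\Delta+\varepsilon(D-\Delta)$ satisfies
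\[
s(A,\Delta_\varepsilon)=(1-\varepsilon)^d\,s(A,\Delta).
\]

Put $j=\lceil(q-1)\varepsilon/N\rceil$. Then $g^{j/q}\CC_e(\Delta)\subseteq\CC_e(\Delta_\varepsilon)$, so $g^jW_e(\Delta)$ is a quotient of $W_e(\Delta_\varepsilon)$. Corollary 2.2 (1) gives
\[
\ell(W_e(\Delta))\le\ell(W_e(\Delta_\varepsilon))+q^{d-1}\,j\,v(g)/v(\m).
\]
In the limit this becomes
\[
\bigl(1-(1-\varepsilon)^d\bigr)\,s(A,\Delta)\le\frac{\varepsilon\,v(g)}{N\,v(\m)}\le\frac{\varepsilon\,(a_E+1)}{v(\m)} .
\]
Divide by $\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Open Problems}

Let $\kappa_d$ be the infimum of $(a_E+1)/s(A,\Delta)$ over all $d$-dimensional pairs and divisors as in Theorem 3.1 (2). We have proved
\[
\kappa_1=1,\qquad\kappa_2=2,\qquad\kappa_4<4,\qquad
\max\{3-2/d,\ \sqrt d/3\}\le\kappa_d\le d .
\]

\begin{prob}
Is there an absolute constant $c>0$ with $\kappa_d\ge cd$ for all $d$?
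\end{prob}

Theorem 4.3 is some evidence for this. A proof would need more than Lemma 2.4, which uses only the order of vanishing of $g$ along a curve.

\begin{prob}
Is $\kappa_3=3$? The value $3$ is attained by regular rings and by their Veronese subrings.
\end{prob}

\begin{prob}
Does Theorem 3.1 (2) hold for arbitrary residue fields? Does it extend to sharply F-pure pairs, with $\sqrt k$ and $r(A,\Delta)$ in place of $\sqrt d$ and $s(A,\Delta)$?
\end{prob}

\end{document}
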